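\documentclass[leqno, 12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}

\begin{document}

\title{Maximal Paths and Faithful Traces on Leavitt Path Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field with a positive definite involution, and let $E$ be a row-finite graph whose infinite paths all end in sinks or cycles. Mesyan and Va\v{s} proved that the Leavitt path algebra $L_K(E)$ has a faithful trace exactly when no cycle of $E$ has an exit, and that the trace can then be chosen to be linear and $K$-valued, or to be linear and minimal. We give a short proof of this theorem from the defining relations. The $K$-valued trace comes from the action of $L_K(E)$ on the maximal paths of $E$. The minimal trace is then obtained from a square-zero extension, by an argument that applies to any $*$-algebra over $K$.
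\end{abstract}

\maketitle

\section{Introduction}

The trace of complex matrices is \emph{faithful} (it sends nonzero positive elements to nonzero positive elements) and \emph{minimal} (its kernel consists of sums of commutators). For a large class of graphs $E$, Mesyan and Va\v{s} \cite[Theorem 33]{MV} determined when the Leavitt path algebra $L_K(E)$ of \cite{AP, AMP} has traces with these properties. Their proof rests on a structure theorem of Abrams, Aranda Pino, Perera, and Siles Molina \cite[Theorem 3.7]{AAPM}, which presents $L_K(E)$ as a direct sum of matrix rings over $K$ and $K[x,x^{-1}]$. They return to the basis used in that theorem, to see that the isomorphism respects involutions and needs no countability hypothesis, and then assemble traces from the summands. The purpose of this note is to prove their theorem in full (Theorem~\ref{main}) without a decomposition of $L_K(E)$, a basis for it, or any information about its commutators.

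We first show that minimality has nothing to do with graphs. Outside characteristic $2$, every $*$-algebra with a faithful linear trace into the base field also has a faithful minimal linear trace (Proposition~\ref{minimal}). We know of no earlier source for this observation. Next we let $L_K(E)$ act faithfully on the free $K[x,x^{-1}]$-module spanned by the maximal paths of $E$ (Lemma~\ref{injective}). For the graphs in question this action is by finite matrices (Lemma~\ref{finite}), and the constant term of the matrix trace is the faithful trace that we need.

Other constructions of faithful traces are known. Pask and Rennie \cite[Section 3]{PR} obtained faithful traces on graph $C^*$-algebras from weights on the vertices, called graph traces, and they produced such weights under a related hypothesis on infinite paths. Va\v{s} \cite[Theorem 3.6]{Vas} showed that faithful graph traces extend to faithful traces on $L_K(E)$, using the classification of linear traces in \cite{MV} and an analysis of products of monomials. Steinberg \cite{St2} constructs faithful traces on complex groupoid algebras from invariant means, and groupoid versions of the matrix decomposition appear in \cite{St1, Philip}. Our $K$-valued trace is one of the canonical traces of \cite{Vas}. The gain in realizing it through matrices is that it is then visibly well defined, central, and positive.

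The action that we use is a variant of the representations of Chen \cite{Chen}, which arise from the branching systems of Gon\c{c}alves and Royer \cite{GR} (see \cite{HR} for graded versions). Its faithfulness is a case of the graded uniqueness theorem \cite{Tomforde}, and we prove it directly by the familiar device of removing ghost edges (see \cite{AP} and \cite[Chapter 2]{AAM}). None of the results cited above is assumed in our proofs, and definitions are given as they are needed.

\section{Involutions and Minimal Traces}

In this section we fix our terminology, which follows \cite{MV}, and show how to make a faithful trace minimal.

Rings are associative and need not have an identity. A \emph{$*$-ring} is a ring with an \emph{involution}, that is, an additive map $*$ satisfying $(a^*)^*=a$ and $(ab)^*=b^*a^*$. Its \emph{positive} elements are the finite sums $\sum_i a_ia_i^*$, and we write $a>0$ if $a$ is positive and nonzero. The involution is \emph{positive definite} if such a sum vanishes only when every $a_i$ does. Throughout, $K$ is a field with an involution. A \emph{$*$-algebra} over $K$ is a $K$-algebra with an involution such that $(ca)^*=c^*a^*$ for all scalars $c$.

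\begin{definition}
A \emph{trace} is an additive map of rings $t: A\to R$ such that $t(ab)=t(ba)$ for all $a,b\in A$. It is \emph{minimal} if its kernel is $[A,A]$, the additive group generated by the commutators $[a,b]=ab-ba$. When $A$ and $R$ are $*$-rings, $t$ is \emph{faithful} if $a>0$ implies $t(a)>0$.
\end{definition}

The quotient map $A\to A/[A,A]$, the universal trace of Hattori and Stallings, has the kernel required of a minimal trace. To make it faithful as well, we add a faithful scalar trace to it.

\begin{proposition}\label{minimal}
Suppose that $2\neq 0$ in $K$, and let $A$ be a $*$-algebra over $K$ with a faithful $K$-linear trace $\tau: A\to K$. Then $A$ has a faithful minimal $K$-linear trace with values in a commutative unital $*$-algebra over $K$.
\end{proposition}

\begin{proof}
Since $c[a,b]=[ca,b]$ and $[a,b]^*=[b^*,a^*]$, the quotient $V=A/[A,A]$ is a $K$-vector space to which $*$ descends. Make $R=K\oplus V$ into a commutative unital $*$-algebra by declaring all products of two elements of $V$ to be zero. Write $\bar a$ for the image of $a\in A$ in $V$, and define
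$$t: A\to R, \qquad t(a)=\tau(a)+\bar a.$$
This is a $K$-linear trace, and it is minimal because $t(a)=0$ forces $\bar a=0$.

Let $a>0$. Then $\lambda=\tau(a)$ is nonzero and has the form $\sum_j c_jc_j^*$ with $c_j\in K$. Both $a$ and $\lambda$ are fixed by $*$, and hence so is $y=1+\bar a/(2\lambda)$. As $\bar a^2=0$ in $R$, we have
$$t(a)=\lambda+\bar a=\lambda y^2=\sum_j (c_jy)(c_jy)^*.$$
So $t(a)$ is positive, and it is nonzero because $\lambda\neq 0$.
\end{proof}

\section{Leavitt Path Algebras and Maximal Paths}

Here we represent a Leavitt path algebra on the paths of its graph that cannot be prolonged.

A \emph{graph} $E$ has a set $E^0$ of vertices, a set $E^1$ of edges, and source and range maps $\so,\ra: E^1\to E^0$. The two sets may have any cardinality, but all our graphs are \emph{row-finite}, meaning that each $\so^{-1}(v)$ is finite. If $\so^{-1}(v)$ is empty, then $v$ is a \emph{sink}. A \emph{path} is either a vertex or a finite or infinite sequence of edges $e_1e_2\cdots$ with $\ra(e_i)=\so(e_{i+1})$. A path $p$ has a source $\so(p)$ and, if finite, a range $\ra(p)$ and a length $|p|$, vertices having length $0$. An \emph{exit} of $e_1e_2\cdots$ is an edge $e$ such that, for some $i$, we have $\so(e)=\so(e_i)$ and $e\neq e_i$. A \emph{cycle} is a path $e_1\cdots e_n$ ($n\geq 1$) whose edges have distinct sources and for which $\ra(e_n)=\so(e_1)$. An infinite path \emph{ends in a sink} if one of its tails $e_ne_{n+1}\cdots$ has no exits and contains no cycles. It \emph{ends in a cycle} if one of its tails is $ppp\cdots$ for a cycle $p$.

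\begin{definition}\label{lpa}
The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra with generators $v$, $e$, $e^*$ $(v\in E^0$, $e\in E^1)$ and the following relations, where $v,w\in E^0$ and $e,f\in E^1$.
\begin{enumerate}
\item[(V)] $vw=\delta_{v,w}v$.
\item[(E)] $\so(e)e=e=e\ra(e)$ and $\ra(e)e^*=e^*=e^*\so(e)$.
\item[(CK1)] $e^*f=\delta_{e,f}\ra(e)$.
\item[(CK2)] $v=\sum_{e\in\so^{-1}(v)}ee^*$ whenever $v$ is not a sink.
\end{enumerate}
\end{definition}

Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. By (V), (E), and (CK1), the algebra $L_K(E)$ is spanned by the elements $pq^*$, where $p$ and $q$ are finite paths with the same range. It is a $*$-algebra, with $(c\,pq^*)^*=c^*qp^*$ for $c\in K$.

Call a path \emph{maximal} if it is infinite, or if it is finite and its range is a sink. Let $X$ be the set of maximal paths, and let $X_v$ consist of those with source $v$. No $X_v$ is empty, since from $v$ we can follow edges for as long as possible. If $v$ is a sink, then $X_v=\{v\}$, and otherwise
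\begin{equation}\tag{$\dagger$}
X_v=\bigsqcup_{e\in\so^{-1}(v)} eX_{\ra(e)}.
\end{equation}

Let $\Lambda=K[x,x^{-1}]$, and let $M$ be the free $\Lambda$-module with basis $\{b_\alpha\mid\alpha\in X\}$. The generators of $L_K(E)$ act $\Lambda$-linearly on $M$ by
$$v\,b_\alpha=b_\alpha\quad(\alpha\in X_v),\qquad e\,b_\alpha=x\,b_{e\alpha},\quad e^*b_{e\alpha}=x^{-1}b_\alpha\quad(\alpha\in X_{\ra(e)}),$$
each of them sending the remaining basis vectors to zero. Thus $v$ projects onto the summand indexed by $X_v$, while $e$ and $e^*$ restrict to mutually inverse maps between the summands indexed by $X_{\ra(e)}$ and by $eX_{\ra(e)}\subseteq X_{\so(e)}$. This gives (V) and (E), and together with the partition $(\dagger)$ it gives (CK1) and (CK2). We therefore have a $K$-algebra homomorphism
$$\pi: L_K(E)\to\End_\Lambda(M).$$

\begin{lemma}\label{injective}
The homomorphism $\pi$ is injective.
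\end{lemma}

\begin{proof}
If not, then among all expressions $a=\sum_i c_ip_iq_i^*$ ($c_i\in K$) for nonzero elements of $\ker\pi$, choose one with $d=\max_i|q_i|$ least. We have $av\neq 0$ for some vertex $v$, so on replacing $a$ by $av$ we may assume that every $q_i$ has source $v$.

If $d>0$, then $v$ is not a sink, and $a=\sum_{e\in\so^{-1}(v)}aee^*$ by (CK2). Hence some such $ae$ is a nonzero element of $\ker\pi$. Now $p_iq_i^*e$ equals $p_ie$ if $q_i=v$, equals $p_iq^*$ if $q_i=eq$, and is zero otherwise. This contradicts the minimality of $d$.

So $d=0$, and after collecting terms $a=\sum_i c_ip_i$, where the $c_i$ are nonzero and the $p_i$ are distinct paths with range $v$. For $\alpha\in X_v$ we get
$$0=a\,b_\alpha=\sum_i c_i\,x^{|p_i|}b_{p_i\alpha}.$$
But $|p_i|$ and $p_i\alpha$ together determine $p_i$, so the vectors $x^{|p_i|}b_{p_i\alpha}$ are linearly independent over $K$, a contradiction.
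\end{proof}

The hypothesis on infinite paths enters only through the next statement, a form of K\"onig's lemma.

\begin{lemma}\label{finite}
If every infinite path of $E$ has a tail without exits, then every $X_v$ is finite.
\end{lemma}

\begin{proof}
If $X_v$ is infinite, then by $(\dagger)$ and row-finiteness so is $X_{\ra(e)}$ for some $e\in\so^{-1}(v)$. Repeating this step, we obtain an infinite path $e_1e_2\cdots$ with every $X_{\so(e_n)}$ infinite. However, a tail $e_ne_{n+1}\cdots$ without exits is the only element of $X_{\so(e_n)}$.
\end{proof}

\section{Faithful Traces on Leavitt Path Algebras}

We can now prove \cite[Theorem 33]{MV}.

\begin{theorem}[Mesyan/Va\v{s}]\label{main}
Suppose that the involution of the field $K$ is positive definite, and that each infinite path of the row-finite graph $E$ ends in a sink or in a cycle. The six statements below are equivalent.
\begin{enumerate}
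\item[$(1)$] $L_K(E)$ has a faithful $K$-linear trace with values in $K$.
\item[$(2)$] $L_K(E)$ has a faithful $K$-linear trace with values in some $K$-algebra with involution.
\item[$(3)$] $L_K(E)$ has a faithful minimal $K$-linear trace with values in some $K$-algebra with involution.
\item[$(4)$] $L_K(E)$ has a faithful minimal trace with values in some $*$-ring.
\item[$(5)$] $L_K(E)$ has a faithful trace with values in some $*$-ring.
\item[$(6)$] No cycle of $E$ has an exit.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $2=1\cdot 1^*+1\cdot 1^*\neq 0$ in $K$, Proposition~\ref{minimal} gives $(1)\Rightarrow(3)$. The implications $(3)\Rightarrow(2)\Rightarrow(5)$ and $(3)\Rightarrow(4)\Rightarrow(5)$ are trivial.

$(5)\Rightarrow(6)$ Suppose that a cycle $p=e_1\cdots e_n$ has an exit $e$. After rotating $p$, we may assume that $e$ and $e_1$ are distinct edges with the same source $v$. As $p^*p=v$, the element $u=p^*p-pp^*=v-pp^*$ satisfies $u=uu^*$. It is nonzero, because $u\,b_{e\alpha}=b_{e\alpha}$ for $\alpha\in X_{\ra(e)}$. Thus $u>0$. Every trace vanishes on the commutator $u$, so none is faithful.

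$(6)\Rightarrow(1)$ By (6) and the hypothesis on $E$, every infinite path has a tail without exits. Each $X_v$ is therefore finite, by Lemma~\ref{finite}. Let $\M_X(\Lambda)\subseteq\End_\Lambda(M)$ be the algebra of $X\times X$ matrices with finitely many nonzero entries. Denote its matrix units by $\varepsilon_{\alpha,\beta}$, and give it the involution $(cx^n\varepsilon_{\alpha,\beta})^*=c^*x^{-n}\varepsilon_{\beta,\alpha}$ ($c\in K$). By the definition of the action,
$$\pi(pq^*)=x^{|p|-|q|}\sum_{\alpha\in X_{\ra(p)}}\varepsilon_{p\alpha,\,q\alpha}.$$
The sum is finite, and interchanging $p$ and $q$ has the effect of applying $*$. So $\pi$ maps $L_K(E)$ into $\M_X(\Lambda)$ and respects the involutions.

Let $\tau(a)\in K$ be the constant term of the Laurent polynomial $\tr(\pi(a))$. Since $\Lambda$ is commutative, $\tau$ is a $K$-linear trace. If $\pi(a)=\sum c_{n,\alpha,\beta}\,x^n\varepsilon_{\alpha,\beta}$ with $c_{n,\alpha,\beta}\in K$, then
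$$\tau(aa^*)=\sum_{n,\alpha,\beta}c_{n,\alpha,\beta}\,c_{n,\alpha,\beta}^*.$$
Hence $\tau(\sum_i a_ia_i^*)$ is the sum of the elements $cc^*$, as $c$ runs through the coefficients of all the $\pi(a_i)$. It is therefore positive. If it is zero, then all these coefficients vanish by positive definiteness, and every $a_i=0$ by Lemma~\ref{injective}. Thus $\tau$ is faithful.
\end{proof}

We close with an example and two remarks, none of which is needed for the theorem.

\begin{example}
The formula for $\pi(pq^*)$ gives $\tau(pq^*)=\delta_{p,q}|X_{\ra(p)}|$. In the language of \cite{Vas}, $\tau$ is the canonical trace attached to the graph trace $v\mapsto|X_v|$. If $E$ has one vertex $v$ and one edge $e$, then $X$ is a single point, $\pi$ identifies $L_K(E)$ with $\Lambda$, and $\tau$ takes constant terms. This case shows why the variable $x$ is needed, since with $x=1$ the element $v-e$ would act as zero. It also shows that $\tau$ itself need not be minimal, since $\Lambda$ is commutative and $\tau(e)=0$.
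\end{example}

The minimal trace built in \cite{MV} takes values in a ring whose involution is positive definite. This is not part of the theorem, but our argument yields it too if we replace $1+\bar a/(2\lambda)$ by the full binomial series.

\begin{remark}
In Proposition~\ref{minimal}, suppose that the involution of $K$ is positive definite, so that $K$ has characteristic $0$. The space $V$ is spanned by the elements $z\pm z^*$ ($z\in V$), and so it has a basis $\{z_i\}$ with $z_i^*=\pm z_i$. Take for $R$ the ring of formal series $\sum_{n\geq 0}h_n$, where $h_n$ is a homogeneous polynomial of degree $n$ in the commuting variables $z_i$, with the involution extending those of $K$ and $V$. The proof goes through with the same formula for $t$ and with $y=\sum_{n\geq 0}\binom{1/2}{n}(\bar a/\lambda)^n$, since again $y^*=y$ and $\lambda y^2=\lambda+\bar a$.

To see that the involution of this $R$ is positive definite, totally order the variables, and order the monomials first by degree and then lexicographically. Given $f_1,\dots,f_k\in R$, not all zero, let $m$ be the least monomial occurring in any of them, and let $c_j$ be its coefficient in $f_j$. Then the coefficient of $m^2$ in $\sum_j f_jf_j^*$ is $\pm\sum_j c_jc_j^*\neq 0$.
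\end{remark}

The universal trace also accounts for the classification of minimal traces on semigroup rings in \cite[Theorem 11]{MV}, by the computation that is standard for group rings.

\begin{remark}
Let $C$ be a nonzero commutative unital ring, $G$ a semigroup with zero, and $A$ the contracted semigroup ring, which has $C$-basis $G\setminus\{0\}$. Consider the equivalence relation on $G$ generated by $gh\sim hg$, and let $S$ be the set of classes not containing $0$. Since $[A,A]$ is the $C$-span of the elements $gh-hg$, the quotient $A/[A,A]$ is the free $C$-module $C^{(S)}$. So the quotient map is a minimal $C$-linear trace into $C^{(S)}$, viewed as a ring under coordinatewise operations. An arbitrary $C$-linear trace is minimal exactly when the map it induces on $C^{(S)}$ is injective, that is, when its values on the classes in $S$ form a linearly independent family. In particular, there is a minimal $C$-linear trace into a unital $C$-algebra that maps $G$ into $\{0,1\}$ if and only if $|S|\leq 1$.
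\end{remark}

\end{document}
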